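\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}

\title{Tight Bounds for Computing Equilibrium\\ in Matching Markets with Few Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alaei, Jalaly and Tardos showed that an exact equilibrium of a matching market
with a fixed number $n$ of agents and $m$ items can be found in polynomial time,
provided that every agent has a unique favorite item. The exponent of $m$ in
their algorithm is at least quadratic in $n$. We remove the assumption and give
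an algorithm with running time $n^{O(n)}m^{2n}\poly(L)$ on inputs of length $L$.

Our main result is that a linear exponent is the right one. An algorithm with
running time $f(n)L^{o(n)}$, for any function $f$, would solve End-of-Line on
circuits with $N$ gates in time $O(2^{\delta N})$ for every $\delta>0$. We also
show that tractability does not extend to general piecewise linear concave
utilities, which answers a question of Devanur and Kannan: for such utilities,
finding an exact Fisher equilibrium takes polynomial time with two agents and is
PPAD-hard with three.
\end{abstract}

\section{Introduction}

We study how to divide $m$ items among $n$ agents when each agent needs one unit
in total and payments are not allowed. The items may be seats in schools, for
example, and a fractional assignment may be read as a lottery. Hylland and
Zeckhauser \cite{HZ79} proposed to hand every agent the same amount of artificial
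money and to allocate according to a market equilibrium. Nobody envies anybody
else in the resulting allocation, and it is Pareto-efficient if agents break ties
in favor of cheaper bundles. Our question is how the time needed to find such an
equilibrium grows with the number of different agents.

\paragraph{Markets with Few Agents.}
Devanur and Kannan \cite{DK08} computed exact equilibria in polynomial time for a
fixed number of agents with \emph{separable} piecewise linear concave (PLC)
utilities, and asked whether separability can be dropped. Matching markets are a
natural non-separable case, and Alaei, Jalaly and Tardos \cite{AJT17} solved it
under the assumption that each agent has a unique most preferred item. Their
algorithm guesses five shared items for every pair of agents, and so goes through
$m^{\Theta(n^2)}$ structures. Three questions remain. Is the assumption needed?
What is the right exponent, and must it grow with $n$ at all? And does the theorem
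hold for all PLC utilities?

\paragraph{Our Results.}
We answer the three questions. Throughout, $L$ is the length of the input.

In Section~\ref{sec:alg} we compute an exact equilibrium of any matching market
with $n$ agents, or $n$ agent types, in time $n^{O(n)}m^{2n}\poly(L)$. Ties and
unequal budgets are allowed.

In Section~\ref{sec:lower} we prove a matching lower bound. For every $k\le N$ we
reduce End-of-Line with $N$ gates to a matching market with only $O(k)$ agents and
size $(k2^{N/k})^{O(1)}$. If End-of-Line needs time $2^{\Omega(N)}$, this excludes
running time $f(n)L^{o(n)}$ for every $f$, and in particular the problem is not
fixed-parameter tractable. The usual exponential time hypothesis (ETH) for PPAD is
weaker by logarithmic factors in the exponent, and it gives the optimality of our
exponent up to logarithmic factors. Both bounds hold for approximate equilibria
with inverse polynomial error. We do not determine the constant in front of $n$.

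In Appendix~\ref{sec:plc} we turn to Fisher markets with general PLC utilities.
Exact equilibrium is PPAD-hard for three agents, so the question of \cite{DK08}
has a negative answer unless PPAD is solvable in polynomial time. For two agents we
give a polynomial time algorithm.

\paragraph{Related Work.}
To our knowledge, \cite{AJT17} was the fastest exact algorithm for matching
markets with few agents. The closest later work is by Garg, Tao and V\'egh
\cite{GTV22}. They find \emph{approximate} equilibria for a class of utilities
covering both PLC and matching markets, by solving $O((n/\eps^2)^n)$ linear
programs. Our lower bounds explain why such a scheme has an exponent linear in $n$,
and why it has no exact counterpart for PLC utilities.

Much more is known when $n$ is unbounded. Equilibria of matching markets can be
irrational \cite{VY21}, and computing them is FIXP-complete \cite{VY21,LTY26}.
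Chen, Chen, Peng and Yannakakis \cite{CCPY22} proved PPAD-hardness of
approximation; see \cite{PSTV26} for three utility values and \cite{BLXZ26} for
constant error. Fisher markets with separable PLC utilities are PPAD-hard as well
\cite{CT09}. These reductions spend agents on every vertex of a game or gate of a
circuit, whereas we have to store almost the whole instance in the items.

We use several known ideas. Searching over welfare weights goes back to Negishi
\cite{Neg60}, and cell decomposition is the method of \cite{DK08,AJT17}. Our vector
field is a variant of the path embedding of Hirsch, Papadimitriou and Vavasis
\cite{HPV89}, with edges encoded by pairs of vertices as in Rubinstein
\cite{Rub16}. Packing $N/k$ bits into one variable is standard in parameterized
lower bounds \cite{CHKX06}, and we represent variables by prices as in
\cite{CCPY22}. The appendix follows Mehta \cite{Meh14} in simulating a circuit by a
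linear program with geometrically decreasing costs, and its algorithm resembles
the binary search for rank one games \cite{AGMS11}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the model and states the outside results that we rely on.

\paragraph{Matching Markets.}
Item $j\in[m]$ has supply $C_j>0$. Agent $i\in[n]$ has values $v_{ij}$, a demand
$q_i>0$ and a budget $B_i>0$. All data are rational, and $\sum_jC_j=\sum_iq_i$. The
standard case is $q_i=B_i=1$. A type consisting of $q$ identical standard agents is
the same as one agent with $q_i=B_i=q$, whose bundle is split evenly.

A \emph{bundle} for $i$ is a vector $x_i\ge0$ with $\sum_jx_{ij}=q_i$. An
allocation is \emph{feasible} if it consists of bundles and $\sum_ix_{ij}=C_j$ for
all $j$. Prices $p\ge0$ and a feasible $x$ form an \emph{equilibrium} if each $x_i$
maximizes $v_i\cdot x_i$ among the bundles of cost at most $B_i$. The equilibrium
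is \emph{thrifty} if each $x_i$ is a cheapest maximizer. An exact equilibrium is
output by giving its coordinates as rational functions of one real algebraic number.

In the standard case let $\OPT_i(p)$ be the best value of a bundle of cost at most
$1$. As in \cite{CCPY22}, an \emph{$\eps$-equilibrium} is a feasible $x$ together
with prices such that $\min_jp_j=0$, and $p\cdot x_i\le1+\eps$ and
$v_i\cdot x_i\ge\OPT_i(p)-\eps$ for all $i$.

\paragraph{Fisher Markets and Existence.}
In a Fisher market, agent $i$ maximizes a concave utility $u_i$ over all $x_i\ge0$
of cost at most $B_i$. In an equilibrium no item is oversold, and items of positive
price are sold out.

\begin{theorem}[\cite{GTV22}, Section 2]\label{thm:exist}
Suppose that each $u_i:\R^m_{\ge0}\to\R\cup\{-\infty\}$ is concave, has a closed
domain on which it is Lipschitz, satisfies $u_i(0)=0$, and is positive somewhere.
Then the Fisher market has a thrifty equilibrium.
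\end{theorem}

It follows that every matching market has a thrifty equilibrium. Indeed, add a
constant to the values to make them positive, and let $u_i(x_i)=v_i\cdot x_i$ on
the domain $\sum_jx_{ij}\le q_i$. If an agent received less than $q_i$, some item
would be left over, hence free, and she could improve by adding some of it.

\paragraph{Solving Small Polynomial Systems.}
We need real algebraic geometry only for systems whose size does not depend on $m$.

\begin{theorem}[\cite{BPR96}]\label{thm:bpr}
Consider $s$ polynomial equations and strict or weak inequalities of degree at most
$3$ in $k$ variables, with rational coefficients of total length $L$. In time
$(3s)^{O(k)}\poly(L)$ one can decide whether they have a real solution and, if so,
find one in the representation above.
\end{theorem}

\paragraph{End-of-Line.}
An instance consists of circuits $S,P$ from bit strings to bit strings of the same
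length, with $N$ gates of fan-in at most two in total, counting inputs and outputs.
There is an edge $u\to v$ if $u\ne v$, $S(u)=v$ and $P(v)=u$. The vertex $0$ has an
outgoing edge and no incoming edge. A solution is any other vertex with exactly one
incident edge. The \emph{ETH for PPAD} \cite{BaPR16,Rub16} says that, for some
constant $c_0$, there is no algorithm with running time $O(2^{N/\log^{c_0}N})$. By
the \emph{linear ETH for PPAD} we mean the stronger statement that, for some
$\delta>0$, there is none with running time $O(2^{\delta N})$.

\section{Computing an Equilibrium with a Linear Exponent}\label{sec:alg}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:alg}
An exact thrifty equilibrium of any matching market with $n$ agents and $m$ items
can be computed in time $n^{O(n)}m^{2n}\poly(L)$.
\end{theorem}

\paragraph{Outline.}
We describe all prices by $2n$ numbers, and cut their space into cells by
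hyperplanes. We never guess which items are shared. Instead we show that a single
chain of nested cells accounts for a whole equilibrium: its lower part generates the
prices, and its upper part generates the allocation.

\subsection{Characterizing Equilibria by Bids}

For $\theta=(\lambda,\beta)\in\R^{2n}$, the \emph{bid} of agent $i$ on item $j$ is
$b_{ij}(\theta)=\lambda_iv_{ij}-\beta_i$. Put $p_j(\theta)=\max_ib_{ij}(\theta)$.
Let $X(\theta)$ be the set of $x\ge0$ that divide each supply $C_j$ among the
highest bidders on $j$. Write $u_i=v_i\cdot x_i$ and $v_i^*=\max_jv_{ij}$. We call
$(\theta,x)$ a \emph{certificate} if $\lambda>0$, $p(\theta)\ge0$, $x\in X(\theta)$,
and for all $i$
\begin{equation}\label{eq:cert}
\sum_jx_{ij}=q_i,\qquad \lambda_iu_i-\beta_iq_i\le B_i,\qquad
(B_i-\lambda_iu_i+\beta_iq_i)(q_iv_i^*-u_i)=0 .
\end{equation}

\begin{lemma}\label{lem:cert}
A certificate exists. For every certificate, $(p(\theta),x)$ is a thrifty equilibrium.
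\end{lemma}
\begin{proof}
Given a certificate, any bundle $y$ for $i$ costs at least
$\lambda_i\,v_i\cdot y-\beta_iq_i$, with equality for $y=x_i$. So $x_i$ is
affordable, no bundle of equal value is cheaper, and every better bundle is strictly
more expensive. By \eqref{eq:cert}, either $x_i$ exhausts the budget or no better
bundle exists.

For existence, take a thrifty equilibrium $(p,x)$. For each $i$ we find
$\lambda_i>0$ and $\beta_i$ with $b_{ij}\le p_j$ for all $j$, and with equality
when $x_{ij}>0$. Suppose first that $u_i<q_iv_i^*$. Linear programming duality gives
$\alpha\ge0$ and $\gamma$ with $v_{ij}\le\alpha p_j+\gamma$, with equality when
$x_{ij}>0$. Here $\alpha>0$, as otherwise $i$ would hold only items of value
$v_i^*$. Thus her budget is exhausted, and we take $\lambda_i=1/\alpha$ and
$\beta_i=\gamma/\alpha$. If $u_i=q_iv_i^*$, then by thriftiness $i$ holds only the
cheapest items of value $v_i^*$. If these have price $\pi$, we take $\lambda_i$
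large and $\beta_i=\lambda_iv_i^*-\pi$. Every item is held by someone, so
$p=p(\theta)$ and $x\in X(\theta)$. Agent $i$ spends $\lambda_iu_i-\beta_iq_i$,
which gives \eqref{eq:cert}.
\end{proof}

\subsection{Characterizing Equilibria by Chains of Cells}

Let $\mathcal F$ consist of the linear forms $b_{ij}$ and $b_{ij}-b_{i'j}$ for
$i<i'$, and of the $2n$ coordinates of $\theta$. Then $|\mathcal F|\le3mn^2$. A
\emph{cell} is a nonempty set obtained by prescribing the sign ($+$, $0$ or $-$) of
each form. Cells are relatively open cones. Their closures contain no line, because
the coordinates belong to $\mathcal F$. Write $\sigma<\sigma'$ if
$\sigma\neq\sigma'$ and $\sigma$ lies in the closure of $\sigma'$. Every chain of
cells extends to a \emph{full chain} $\sigma_0<\dots<\sigma_{2n}$, in which
$\dim\sigma_r=r$.

The set $X(\theta)$ and the conditions $\lambda>0$ and $p(\theta)\ge0$ depend only
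on the cell $\sigma$ of $\theta$, so we write $X(\sigma)$. If $\sigma<\sigma'$ then
$X(\sigma')\subseteq X(\sigma)$. From the signs of $\sigma$ we compute, by a fixed
polynomial time rule, a rational point $\theta_\sigma\in\sigma$ (by linear
programming) and a point $x_\sigma\in X(\sigma)$ (give each item to its first highest
bidder).

\begin{lemma}\label{lem:chain}
There are a full chain, an index $r$, and a certificate $(\theta,x)$ of the form
\begin{equation}\label{eq:chain}
\theta=\sum_{l\le r}s_l\theta_{\sigma_l},\qquad x=\sum_{l\ge r}t_lx_{\sigma_l},
\qquad s,t\ge0,\quad s_r>0,\quad\sum_{l\ge r}t_l=1 .
\end{equation}
Moreover, \eqref{eq:chain} always implies $\theta\in\sigma_r$ and $x\in X(\sigma_r)$.
\end{lemma}
\begin{proof}
The last statement is clear from the remarks above. Let $(\theta,x^*)$ be any
certificate, and let $\sigma$ be the cell of $\theta$. If $\sigma\ne\{0\}$,
subtract from $\theta$ the largest multiple of $\theta_\sigma$ that keeps it in the
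closure of $\sigma$. This multiple is positive and finite, and the remainder lies in
a cell below $\sigma$. Repeating this writes $\theta$ in the required way along a
chain that ends at $\sigma$.

For the allocation, let $\Phi(x)=\big((v_i\cdot x_i)_i,(-\sum_jx_{ij})_i\big)$, so
that $\theta'\cdot\Phi(x)=\sum_{i,j}b_{ij}(\theta')x_{ij}$ for every $\theta'$. Let
$Q$ be the image under $\Phi$ of $\{x\ge0:\sum_ix_{ij}=C_j\text{ for all }j\}$. Then
$Q(\sigma):=\Phi(X(\sigma))$ is the face of the polytope $Q$ on which any vector of
$\sigma$ is maximized. Every nonempty proper face of $Q(\sigma)$ equals $Q(\sigma')$
for some $\sigma'>\sigma$: if it is the part of $Q(\sigma)$ that maximizes $\eta$,
take the cell of $\theta_\sigma+\epsilon\eta$ for all small $\epsilon>0$.

We claim that each $z\in Q(\sigma)$ is a convex combination of the points
$\Phi(x_{\sigma'})$ along a chain that starts at $\sigma$. If $z\ne\Phi(x_\sigma)$,
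follow the ray from $\Phi(x_\sigma)$ through $z$ to its last point in $Q(\sigma)$.
That point lies in a proper face, and the claim follows by induction on the
dimension of the face. Applying the claim to $\Phi(x^*)$ gives an $x\in X(\sigma)$ of
the required form with $\Phi(x)=\Phi(x^*)$. The conditions \eqref{eq:cert} involve
$x$ only through $\Phi(x)$, so $(\theta,x)$ is a certificate. Finally, join the two
chains at $\sigma$ and extend to a full chain, using zero coefficients.
\end{proof}

\begin{lemma}\label{lem:enum}
There are at most $(6mn^2)^{2n}$ full chains, and they can be listed in time
$(6mn^2)^{2n}\poly(L)$.
\end{lemma}
\begin{proof}
Go through all linearly independent sequences $f_1,\dots,f_{2n}$ in
$\pm\mathcal F$, and let $e_1,\dots,e_{2n}$ be the dual basis. Output the chain whose
$r$th cell gives each form $f$ the sign of the first nonzero number among
$f(e_1),\dots,f(e_r)$, or zero if there is none. This is the cell of
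$e_1+\epsilon e_2+\dots+\epsilon^{r-1}e_r$ for small $\epsilon>0$.

Every full chain is output. To see this, choose $f_r\in\pm\mathcal F$ that is zero on
$\sigma_{r-1}$ and positive on $\sigma_r$. These forms are independent, and
$\sigma_r$ has the same span as $e_1,\dots,e_r$. A form that is nonzero on
$\sigma_{r-1}$ keeps its sign on $\sigma_r$. A form $f$ that vanishes on
$\sigma_{r-1}$ equals $f(e_r)f_r$ on $\sigma_r$. By induction, the signs are those
given by the rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Take each full chain, and each $r$ such that $\lambda>0$ and $p(\theta)\ge0$ on
$\sigma_r$. Substitute \eqref{eq:chain} into \eqref{eq:cert}. Together with the
conditions on $s$ and $t$, this gives $O(n)$ constraints of degree at most $3$ in
$2n+2$ variables. Theorem~\ref{thm:bpr} solves them in time $n^{O(n)}\poly(L)$. By
Lemma~\ref{lem:chain}, some system has a solution, and every solution is a
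certificate. Lemma~\ref{lem:cert} turns it into an equilibrium, and
Lemma~\ref{lem:enum} bounds the total time.
\end{proof}

\section{A Linear Exponent is Necessary}\label{sec:lower}

All markets in this section have unit demands and unit budgets. Our aim is the
following reduction and its corollary.

\begin{theorem}\label{thm:red}
Given an End-of-Line instance with $N$ gates and an integer $1\le k\le N$, put
$W=k2^{\lceil N/k\rceil}$. In time $W^{O(1)}$ one can construct a matching market
with $O(k)$ agents and values in $[0,1]$, and a number $\eps=W^{-O(1)}$, with the
following property. From any exact equilibrium, and from any $\eps$-equilibrium, a
solution of the instance can be recovered in polynomial time.
\end{theorem}

\begin{corollary}\label{cor:lower}
Consider algorithms that find an exact equilibrium of a matching market with $n$ agents.
\begin{enumerate}
\item[a.] Under the linear ETH for PPAD, none runs in time $f(n)L^{o(n)}$, for any $f$.
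\item[b.] Under the ETH for PPAD, there is a constant $c$ such that none runs in time
$2^{\poly(n)}L^{O(1+n/\log^cn)}$.
\end{enumerate}
The same holds for $\eps$-equilibria with values in $[0,1]$, with $L/\eps$ in place
of $L$.
\end{corollary}

\paragraph{Outline.}
We pass through systems of equations with few variables, in which each equation
adds up arbitrary functions of single variables. A market can enforce such an
equation with a constant number of agents, because the functions can be stored in
the supplies of many tiny items. On the other side, $O(k)$ equations can evaluate a
circuit with $N$ gates by table lookups, and hence a vector field that vanishes only
near the ends of the lines.

\paragraph{Additive Systems.}
Let $\clip$ denote the projection onto the relevant interval or box. An
\emph{additive system} with $K$ variables and integer parameter $R\ge\max(K,2)$
consists of $R$-Lipschitz functions $f_{gl}:[0,1]\to[-R,R]$ for $g,l\in[K]$. A
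\emph{solution} is a point $y\in[0,1]^K$ with
\[
\Big|\,y_g-\clip\Big(\sum_lf_{gl}(y_l)\Big)\Big|\le1/R\qquad\text{for all }g .
\]
The functions are rational and piecewise linear, and are listed with $R^{O(1)}$
bits. When we name another function, such as $t^2$, we mean a piecewise linear
approximation with error at most $R^{-2}$. This at most doubles the error in each
equation.

\subsection{Encoding an Additive System in a Market}

\begin{lemma}\label{lem:market}
From an additive system one can construct, in time $R^{O(1)}$, a matching market
with $4K$ agents and values in $[0,1]$, and a number $\eps=R^{-O(1)}$, such that any
exact equilibrium or $\eps$-equilibrium yields a solution.
\end{lemma}
\begin{proof}
We first make all functions non-increasing. Add variables $\bar y_l$ with equations
$\bar y_l=\clip(1-y_l)$, and replace $f_{gl}(y_l)$ by
$(f_{gl}(y_l)-Ry_l)+R(1-\bar y_l)$. A solution of this system with any parameter at
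least $4R^3$ solves the original one. After renaming, it suffices to treat
non-increasing functions with $2K$ agents, and we may assume that $R$ exceeds any
given absolute constant. All constants in $O(\cdot)$ below are absolute.

\emph{The market.} Put
\[
\tau=R^{-4},\qquad\mu=R^{-8},\qquad H=R^{10},\qquad\zeta=R^{-24},\qquad\eps=R^{-50}.
\]
Let $\varphi_{gl}=f_{gl}$ for $l\ne g$, let $\varphi_{gg}(t)=f_{gg}(t)-t$, and let
$F_g(y)=\sum_l\varphi_{gl}(y_l)$. Let $\tilde\varphi_{gl}$ be $\varphi_{gl}$ rounded
down to a multiple of $\tau$. For each $g$ there are two agents $A_g,O_g$ and the
following items, where $l\in[K]$ and $t\in\{\tau,2\tau,\dots,1\}$. Values not shown
are zero.
\[
\begin{array}{l|l|l}
\text{item}&\text{supply}&\text{values}\\\hline
Y_g&1/H&H\text{ to }A_g\text{ and to }O_g\\
I_g&1-\mu R^3+\mu\sum_l\tilde\varphi_{gl}(1)&2\text{ to }A_g\\
\text{guard }J_g^-&\mu R^3&3/2\text{ to }A_g\\
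\text{guard }J_g^+&\mu R^3&9/5\text{ to }A_g\\
\text{signal }E_{glt}&\mu\big(\tilde\varphi_{gl}(t-\tau)-\tilde\varphi_{gl}(t)\big)
&3\text{ to }A_g,\quad 6/(4+t)\text{ to }O_l
\end{array}
\]
Items of supply zero are omitted. For each $g$ the signals $E_{glt}$ have total
supply $O(\mu R^2)$. All guards and signals together have supply $O(\tau)$, and $I_g$
has supply $1-\mu R^3+O(\mu R^2)$. One more item, of value zero to all, brings the
total supply to $2K$. Every supply is a positive multiple of $R^{-12}$.

Let $(p,x)$ be an $\eps$-equilibrium. Let $z_g=p(Y_g)/H$ be the money spent on $Y_g$,
and let $\rho_g=p(I_g)$. Put $\hat y_g=3z_g-4$ and $y_g=\clip(\hat y_g)$. We show that
$y$ is a solution.

\emph{Step 1: bids.} No agent gets value more than $4$ in a feasible allocation, so
$\OPT_i(p)\le5$. Duality gives $\alpha_i\ge0$ and $\gamma_i$ with
$v_{ij}\le\alpha_ip_j+\gamma_i$ and $\alpha_i+\gamma_i=\OPT_i(p)$. An item of price
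zero shows that $\gamma_i\ge0$, and the item of value $H$ shows that $\alpha_i>0$. Put
$\lambda_i=1/\alpha_i$ and $b_i(v)=\lambda_i(v-\gamma_i)$. Then
\[
b_i(v_{ij})\le p_j,\qquad b_i(0)\le0,\qquad b_i(\OPT_i(p))=1 .
\]
In particular,
\begin{equation}\label{eq:slope}
\lambda_i(H-5)\le b_i(H)\le z_gH\qquad\text{for }i\in\{A_g,O_g\}.
\end{equation}
The total spending is at most $4R$. Hence all prices are at most $4R^{13}$, and
$\lambda_i\le5R$ by \eqref{eq:slope}. Therefore
$\sum_jx_{ij}b_i(v_{ij})=b_i(v_i\cdot x_i)\ge1-5R\eps$. So each agent spends
$1+O(R\eps)$, and
\[
\sum_jx_{ij}\big(p_j-b_i(v_{ij})\big)\le6R\eps\le\zeta^2 .
\]
Say that $i$ \emph{competes} for $j$ if $b_i(v_{ij})\ge p_j-\zeta$. Call the amounts
held by agents who do not compete for them \emph{stray}. The stray amounts total at
most $2K\zeta\le2R^{-23}$, and they cost $O(\tau)$ in total. In particular, every item
has a competitor. Note also that an agent can compete for an item of value zero only
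if its price is at most $\zeta$.

\emph{Step 2: the money of a pair.} We have $p(Y_g)>1$, since $\OPT_{O_g}(p)<H$. So
only $A_g$ and $O_g$ can compete for $Y_g$, and $z_g\le2+O(\tau)$. For these two
agents, \eqref{eq:slope} and $\lambda_iH\ge b_i(H)$ give
\begin{equation}\label{eq:lambda}
\lambda_i\le z_g+O(\tau),\qquad\text{and}\qquad
\lambda_i=z_g+O(\tau)\ \text{ if $i$ competes for $Y_g$.}
\end{equation}
Thus all items other than the $Y_g$ have price at most $7$, and the guards and signals
cost $O(\tau)$ in total. It follows that $O_g$ spends $1+O(\tau)$ on $Y_g$, and so
competes for it. She also competes for an item of value zero, because the items that she
values have supply $O(\tau)$. Hence $-\zeta\le b_{O_g}(0)\le0$, and
\begin{equation}\label{eq:bidO}
b_{O_g}(v)=z_gv+O(\tau)\qquad(0\le v\le3).
\end{equation}
Up to $O(\tau)$, the pair $A_g,O_g$ pays for all of $Y_g$ and $I_g$ and for nothing
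else. Therefore
\begin{equation}\label{eq:money}
\rho_g=2-z_g+O(\tau).
\end{equation}

\emph{Step 3: the guards force $1.1\le z_g\le1.9$.} Suppose that $z_g>1.9$. Then $A_g$
spends more than $0.8$ on $Y_g$, so she competes for it. From $b_{A_g}(2)\le\rho_g$,
\eqref{eq:lambda} and \eqref{eq:money} we get
$b_{A_g}(v)\le2-1.2z_g+O(\tau)<-0.2$ for $v\le9/5$. So she competes neither for the
guards nor for items of value zero. She then holds at most $1-\mu R^3+O(\mu R^2)<1$ in
total, a contradiction.

Suppose that $z_g<1.1$. Then $\rho_g>0.8$, so $A_g$ is the only competitor for $I_g$.
By \eqref{eq:lambda} and \eqref{eq:money}, $b_{A_g}(v)\ge2-1.5z_g-O(\tau)>0.3$ for
$v\ge3/2$. So both of her guards have price above $0.3$, and nobody else competes for
them. She then holds at least $1+\mu R^3-O(\mu R^2)>1$, again a contradiction.

Thus $1.1\le z_g\le1.9$. Hence $A_g$ competes for both $Y_g$ and $I_g$, nobody else
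competes for $I_g$, and
\begin{equation}\label{eq:bidA}
b_{A_g}(v)=2-(3-v)z_g+O(\tau)\qquad(0\le v\le3).
\end{equation}
In particular, she does not compete for any item of value zero.

\emph{Step 4: the matching constraint of $A_g$.} On the signal $E_{glt}$, agent $A_g$
bids $2+O(\tau)$ by \eqref{eq:bidA}, and $O_l$ bids $2+2(\hat y_l-t)/(4+t)+O(\tau)$ by
\eqref{eq:bidO}. All other bids are at most zero. So for a large enough absolute
constant $c$, and up to stray amounts, $A_g$ holds all of $E_{glt}$ if
$t\ge\hat y_l+c\tau$, and none of it if $t\le\hat y_l-c\tau$. The supplies telescope,
so for each $l$ she holds $\mu(\varphi_{gl}(y_l)-\tilde\varphi_{gl}(1)+O(R\tau))$ of
these signals. Let $a^-$ and $a^+$ be her amounts of the two guards. She holds one
unit in total, and $1/H=\mu R^{-2}$, so
\[
\mu F_g(y)=(\mu R^3-a^+)-a^-+O(\mu R^{-2}).
\]
By \eqref{eq:bidA} she bids $-\hat y_g/2+O(\tau)$ on $J_g^-$ and
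$\frac25(1-\hat y_g)+O(\tau)$ on $J_g^+$. If $y_g>c\tau$, then $a^-$ is stray, and so
$F_g(y)\ge-O(R^{-2})$. If $y_g<1-c\tau$, then $\mu R^3-a^+$ is stray, and so
$F_g(y)\le O(R^{-2})$. Together these give
\[
|y_g-\clip(y_g+F_g(y))|=O(R^{-2}).
\]
Hence $y$ is a solution, and it remains one when rounded to multiples of $\tau$.

Finally, consider an exact equilibrium with least price $\pi$. If $\pi\ge1$, the
budgets force all prices to be $1$, and $O_g$ could afford a whole unit of $Y_g$. So
$\pi<1$. Replacing each $p_j$ by $(p_j-\pi)/(1-\pi)$ preserves the set of affordable
bundles, and gives an $\eps$-equilibrium. To get values in $[0,1]$, divide all values
and $\eps$ by $H$.
\end{proof}

\subsection{Encoding End-of-Line in a Vector Field}

Fix an instance and $k$. Let $w=\lceil N/k\rceil$ and $M=2^w$, so that $W=kM$. Cut
each vertex into $k$ words of at most $w$ bits, read the words as integers, and
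multiply them by $20$. This identifies the vertex set with a product
$V\subseteq\R^k$ of arithmetic progressions of step $20$. We work in the box
\[
\Omega=[-20,20M]^{2k+1}\times[-20,20].
\]
Its points are written $x=(\xi,h)$, with
$\xi=(\xi^1,\xi^2,\xi^3)\in\R^k\times\R^k\times\R$. Let $e$ be the unit vector in
direction $h$. Norms are Euclidean.

For each edge $u\to v$, draw four directed segments in the hyperplane $h=0$:
\[
(u,u,0)\to(u,v,0)\to(u,v,20)\to(v,v,20)\to(v,v,0).
\]
We call them types 1 to 4. Add the \emph{stem}, from $(\xi,h)=(0,40)$ to the origin.
The segments form paths and cycles, and a cycle has at least eight segments. Each
segment has length at least $20$. Consecutive segments meet orthogonally, at a
\emph{corner}. Apart from the top of the stem, the ends of the paths are the points
$(v,v,0,0)$ for which $v$ is a solution. We call these \emph{loose ends}.

Two segments that are not consecutive are at distance at least $20$. Indeed, an edge
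is determined by either of its vertices. So the block $\xi^1$ separates such segments
when their types are $(1,1)$, $(1,2)$, $(2,2)$ or $(1,4)$, and $\xi^2$ does so for
$(2,3)$, $(3,3)$, $(3,4)$ and $(4,4)$. Types 1 and 3 differ in $\xi^3$. Types 2 and 4
differ in $(\xi^1,\xi^2)$, because $u\ne v$. Finally, since $0$ has no incoming edge,
every segment other than the stem and its successor has a coordinate of $\xi$ fixed
at $20$ or more.

For a segment $s$, let $t_s$ be its unit direction, $d_s$ its distance from $x$, and
$\pi_s$ the projection of $x$ onto the \emph{line} through $s$. Put
\[
d=\min_sd_s,\qquad\omega_s=\max(0,1+d^2-d_s^2),\qquad
T=\sum_s\omega_st_s,\qquad Z=\sum_s\omega_s(\pi_s-x).
\]
Let $(\kappa_1,\kappa_2,\kappa_3)$ be the function of $d$ that equals $(1,0,0)$ for
$d\le1$, $(0,1,0)$ at $d=2$, $(-1,0,0)$ at $d=3$, and $(0,0,1)$ for $d\ge4$, and is
linear in between. Define
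\begin{equation}\label{eq:field}
G(x)=\kappa_1T+\kappa_2Z+\kappa_3e-\max(0,h-10)\,(\xi,0).
\end{equation}

\begin{lemma}\label{lem:field}
There is an absolute constant $c_1>0$ such that every $x\in\Omega$ with
$|\clip(x+G(x))-x|<c_1$ is within distance $6$ of a loose end.
\end{lemma}
\begin{proof}
Let $x$ be farther than $6$ from all loose ends. We bound its displacement from below.

Suppose that $h\ge10$. Only the stem matters, and with the $\kappa_i$ evaluated at
$|\xi|$ we have $G=(-(\kappa_2+h-10)\xi,\ \kappa_3-\kappa_1)$. A coordinate of $\xi$
can be clipped only after moving by at least $20$. If $|\xi|\le3/2$, then $h$ falls by
at least $1/2$. If $3/2\le|\xi|\le5/2$, then $\xi$ moves by at least $3/4$. If
$|\xi|\ge5/2$, then either $h\le19$ and $h$ rises by at least $1/2$, or $h>19$ and
$\xi$ moves by at least $20$.

Now let $h<10$. If $d\ge4$, then $G=e$ and we are done. Otherwise $x$ is at distance
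at least $10$ from the boundary of $\Omega$, so it suffices to bound $|G|$ from below.
Segments with $\omega_s>0$ have $d_s^2<17$. Hence there is either one such segment or
two consecutive ones. One of the weights is $1$, so $|T|\ge1$. Also $T\cdot e\le0$.
For $3\le d<4$ we have $\kappa_1\le0=\kappa_2$, and thus
$|G|^2\ge\kappa_1^2+\kappa_3^2\ge1/2$.

It remains to treat $d\le3$, where $G=\kappa_1T+\kappa_2Z$ and $|\kappa_1|+\kappa_2=1$.
If two weights are positive, then by orthogonality $x$ is within $\sqrt{34}<6$ of a
corner. So if $x$ is farther than $6$ from all corners, then only one segment has
positive weight, and its nearest point to $x$ is interior. In this case $Z\perp T$ and
$|Z|=d$. Since $\kappa_2>0$ only for $d>1$, we get $|G|^2\ge1/2$.

Finally, let $x$ be within $6$ of a corner, with incoming segment $1$ and outgoing
segment $2$. All other segments are at distance at least $14$ from $x$. Taking the
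corner as origin, write $x=at_1+bt_2+y$ with $y\perp t_1,t_2$. Then
\begin{gather*}
d_1^2=\max(a,0)^2+b^2+|y|^2,\qquad d_2^2=a^2+\min(b,0)^2+|y|^2,\\
T=\omega_1t_1+\omega_2t_2,\qquad Z=-\omega_2a\,t_1-\omega_1b\,t_2-(\omega_1+\omega_2)y .
\end{gather*}
Thus $|G|$ is a continuous function of $(a,b,|y|)$ on a compact set, and neither the
function nor the set depends on the instance. It suffices to show that $G\neq0$.

If $G=0$, then $\kappa_2>0$, so $d>1$ and $Z$ is a multiple of $T$. Hence $y=0$ and
$\omega_2^2a=\omega_1^2b$. By the symmetry $(a,b)\mapsto(-b,-a)$ we may assume that
$d=d_2$, so $a=\omega_1^2b$. If $b>0$, then $d=a\le b$ and $d_1^2-d^2=b^2>1$. So
$\omega_1=0$ and $d=a=0$. If $b\le0$, then $a\le0$, and $d_2\le d_1$ forces $a=0$ and
$d_1=d_2$. So $\omega_1=1$ and $b=d=0$. Both cases contradict $d>1$.
\end{proof}

\subsection{Evaluating the Field with Few Variables}

\begin{lemma}\label{lem:system}
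In time $W^{O(1)}$ one can construct an additive system with $O(k)$ variables and
parameter $R=W^{O(1)}$, each of whose solutions yields a solution of the End-of-Line
instance.
\end{lemma}
\begin{proof}
By rescaling, we may let each variable range over any interval with integer endpoints
of size $W^{O(1)}$. All ranges and Lipschitz constants below are $W^{O(1)}$ and do not
depend on $R$. Each equation then holds up to an error $\eta=W^{O(1)}/R$. We choose $R$
at the end. The first $2k+2$ variables are the coordinates of a point $x\in\Omega$.

\emph{Decoders.} We construct $O(k)$ variables with the following property. If $\xi^1$
is within $5$ of a vertex $u$, then they include, up to error $\eta$, the words of $u$,
the words of $S(u)$, and the bit $\chi$ that says whether $u$ has an outgoing edge.
Otherwise nothing is promised.

Each word of $u$ is obtained from one coordinate of $\xi^1$, by a function that is
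constant within distance $5$ of each point of the progression. There is a circuit with
$O(N)$ gates that computes $S(u)$ and $\chi$. Order its gates topologically and cut them
into $O(k)$ blocks of at most $w$ gates. Each block gets two variables. The first is the
integer whose bits are the at most $2w$ wires entering the block. The second is the
integer whose bits are the values of its gates.

The second variable is a function of the first, given by a table with at most $M^2$
entries. The first is a \emph{sum} of functions of single variables: from each input
word, and from the second variable of each earlier block, extract the needed bits and
move them to their positions. The output words and $\chi$ are collected by sums of the
same kind. Extend every table to be constant within $1/4$ of each integer, and linear in
between. If $\eta\le1/4$, then by induction every variable is within $\eta$ of its
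intended integer value.

A second, separate decoder does the same for $\xi^2$. If $\xi^2$ is within $5$ of a
vertex $v$, it gives $v$, $P(v)$, and the bit that says whether $v$ has an incoming edge.

\emph{Arithmetic.} One equation computes any sum of Lipschitz functions of single
variables. Products and maxima of two variables take $O(1)$ equations, because
$4ab=(a+b)^2-(a-b)^2$ and $2\max(a,b)=a+b+|a-b|$. So a sum, scalar multiple or inner
product of vectors in $\R^{2k+2}$ takes $O(k)$ variables and constant depth.

We form five \emph{candidate} segments: the stem, types 1 and 2 for $(u,S(u))$ from the
first decoder, and types 3 and 4 for $(P(v),v)$ from the second. For a candidate from
$a$ to $b$, compute
\begin{gather*}
\ell=\sqrt{\max(1,|b-a|^2)},\qquad t=(b-a)/\ell,\qquad r=t\cdot(x-a),\qquad\pi=a+rt,\\
D=|x-\pi|^2+\max(0,-r)^2+\max(0,r-\ell)^2 .
\end{gather*}
Here $\ell$ is given a range starting at $1$. For a true segment, $t$, $\pi$ and $D$ are
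$t_s$, $\pi_s$ and $d_s^2$. For a candidate from the first decoder, replace $D$ by
\[
\max\big(D,\ \dist(\xi^1,V)^2,\ 25(1-\chi)\big),
\]
and proceed likewise for the second. Since $V$ is a product, $\dist(\xi^1,V)^2$ is a sum
of functions of single coordinates. Now evaluate \eqref{eq:field} over the five
candidates, with $D$ in place of $d_s^2$. The $\kappa_i$ are Lipschitz functions of
$d^2$, because they are constant for $d\le1$. Call the result $\tilde G$, and close the
system with the equations $x=\clip(x+\tilde G)$. The intermediate ranges are taken large
enough that exact evaluation involves no clipping.

\emph{Correctness.} Take a solution. Call a decoder \emph{reliable} if its block of $\xi$
is within $5$ of $V$. Consider the ideal evaluation, in which the outputs of the reliable
decoders are replaced by their intended values and the arithmetic is exact. In it, a
candidate with $D<25$ is either the stem or comes from a reliable decoder whose bit is
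$1$. So it is a true segment $s$. Moreover $D=d_s^2$, since the decoded block is constant
along $s$ and lies in $V$. Conversely, every segment with $d_s<5$ occurs exactly once as
a candidate, and has $D=d_s^2$. If $d<4$, all remaining segments and candidates have
weight zero. If $d\ge4$, all candidates have $D\ge16$. In both cases the ideal evaluation
returns $G(x)$.

The arithmetic has constant depth, so $\tilde G$ differs from the ideal value by
$W^{O(1)}\eta$. Hence $|\clip(x+G(x))-x|\le W^{O(1)}\eta$, which is less than $c_1$ if
$R$ is a large enough fixed power of $W$. By Lemma~\ref{lem:field}, the vertex nearest to
$\xi^1$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Apply Lemma~\ref{lem:market} to the system of Lemma~\ref{lem:system}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
The reduction gives $n=O(k)$ and $\log(L/\eps)=O(N/k+\log k)$. For part a, let
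$\delta>0$ and take $k$ to be a large enough constant. The reduction followed by the
algorithm then solves End-of-Line in time $O(2^{\delta N})$. For part b, let $c=c_0+1$,
and take $k=\lceil N^\gamma\rceil$, with $0<\gamma<1/2$ so small that the factor
$2^{\poly(n)}$ is $2^{O(\sqrt N)}$. The total time is then $2^{O(N/\log^cN)}$, contrary
to the hypothesis.
\end{proof}

The lower bounds also hold in the classical model with unit supplies, where $n$ counts
agent types. In the market of Lemma~\ref{lem:market}, take $R^{12}$ copies of each agent
and $R^{12}C_j$ unit copies of each item $j$. Given an equilibrium or $\eps$-equilibrium
of this market, price each item at its cheapest copy and average the bundles of each
type. The result is an equilibrium or $\eps$-equilibrium of the original market.

\appendix
\section{General PLC Utilities}\label{sec:plc}

Here we consider Fisher markets in which each utility is an explicitly listed minimum
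$u_i(x)=\min_l(a_{il}\cdot x+b_{il})$, where the vectors $a_{il}$ are nonnegative and
nonzero. Equilibria exist by Theorem~\ref{thm:exist}, applied to $u_i-u_i(0)$. We prove
the following.

\begin{theorem}\label{thm:plc}
Finding an exact equilibrium of such a market is PPAD-hard for three agents, even if the
budgets are equal and two of the utilities are separable. For two agents, a rational
equilibrium can be found in polynomial time.
\end{theorem}

We use the optimality conditions given by linear programming duality. In an equilibrium,
each agent $i$ spends her whole budget. Moreover, there are $\lambda_i>0$ and a convex
combination $s$ of the vectors $a_{il}$ that attain the minimum at $x_i$, such that
\begin{equation}\label{eq:kkt}
p_j\ge\lambda_is_j\ \text{ for all }j,\qquad\text{with equality if }x_{ij}>0 .
\end{equation}
(The multiplier $1/\lambda_i$ of the budget is positive because $s\ge0$ and $s\ne0$.)

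\subsection{Three Agents}

Mehta \cite{Meh14} proved that it is PPAD-hard to find a fixed point of a map
$F:[0,1]^2\to[0,1]^2$ given by a circuit with rational constants, addition, maximum, and
multiplication by rational constants. Using $\max(a,b)=a+\max(0,b-a)$, write such a
circuit with inputs $y_1,y_2$ as a sequence
\begin{equation}\label{eq:relu}
y_g=\max\big(0,\ell_g(y_1,\dots,y_{g-1})\big),\qquad g=3,\dots,N,
\end{equation}
with affine $\ell_g$. For $i=1,2$, let node $o(i)=N-2+i$ compute the positive number
$2+F_i(y_1,y_2)-y_i$, and let no other node use it. Now rescale each $y_g$ with $g\ge3$ by
$\Gamma^{-g}$, for a large integer $\Gamma$ of polynomial length. After this, the absolute
values of the coefficients of each $\ell_g$, including the constant, sum to at most $1/2$.
Also, $y_{o(i)}-\theta_i$ has the sign of $F_i-y_i$, where
$\theta_i=2\Gamma^{-o(i)}\in(0,1)$.

Put $M=10N$ and $\delta=1/(1000M)$. The market has unit budgets and items $0,\dots,N$.
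Item $g$ has supply $\delta^g$, except that $o(i)$ has supply $1+\delta^{o(i)}\theta_i$. The
utilities are
\begin{align*}
u_1(x)&=x_1+\min(4x_{o(1)},\,2x_{o(1)}+2)+4\sum_{g=3}^{N-2}x_g,\\
u_2(x)&=x_2+\min(4x_{o(2)},\,2x_{o(2)}+2),\\
u_3(x)&=3x_0+\sum_{g=1}^Nx_g-M\max\Big(0,\ \max_{g\ge3}\delta^g\big(\ell_g(y)-y_g\big)\Big),
\qquad\text{where }y_g=x_g/\delta^g .
\end{align*}
The function $u_3$ is a minimum of $N-1$ affine functions, in which every item has a
coefficient of at least $1-M\delta>0$.

\begin{lemma}\label{lem:three}
In every equilibrium, the pair $(y_1,y_2)$ read from the bundle of agent $3$ is a fixed
point of $F$.
\end{lemma}
\begin{proof}
Let $s$ be the vector in \eqref{eq:kkt} for agent $3$. Let $\nu_g$ be the weight that it
puts on the piece of node $g\ge3$, and set $\nu_1=\nu_2=0$. Then $s_0=3$, and
$|s_g-1-M\nu_g|\le M\delta=0.001$ for $g\ge1$. Only pieces that attain the minimum have
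positive weight. So $\nu_g>0$ implies $y_g\le\ell_g(y)$, and $\sum_g\nu_g<1$ implies
$y_g\ge\ell_g(y)$ for all $g\ge3$.

\emph{Prices.} Since $s>0$, all prices are positive. So all items are sold out, and agents
$1$ and $2$ hold only items that occur in their utilities. Thus agent $3$ buys all of item
$0$, and $3\lambda_3=p_0\le1$. For $i=1,2$ we have $2\lambda_i\le p_{o(i)}\le3$. Each of the
items $1,\dots,N-2$ therefore has price at most $\max(6,(M+2)/3)\le M$, and together they
cost at most $2M\delta=0.002$. Hence agent $i$ spends at least $0.998$ on $o(i)$, which
gives $p_{o(i)}\ge0.99$ and $\lambda_i\ge p_{o(i)}/4\ge0.24$.

It follows that every item $g\ge3$ has price at least $0.96$. If agent $3$ holds some of it,
then $s_g=p_g/\lambda_3>2$, and so $\nu_g>0$. As $y_1,\dots,y_{N-2}\in[0,1]$, we obtain
\begin{equation}\label{eq:upper}
y_g\le\max(0,\ell_g(y))\le1/2\qquad(g\ge3).
\end{equation}
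So agent $i$ holds at least $1-\delta$ of $o(i)$. This gives $p_{o(i)}\le1.01$ and
$\lambda_i\le0.51$. Agent $3$ then spends at most $0.01$ outside item $0$, so
$0.33\le\lambda_3\le1/3$.

\emph{The circuit is evaluated exactly.} By \eqref{eq:upper}, agent $1$ holds part of each
of the items $3,\dots,N-2$. Hence $p_g\le2.04$ for all $g\ge3$. Then $s_g\le2.04/0.33$, so
$M\nu_g<6$ and $\sum_g\nu_g<1$. Therefore $y_g\ge\ell_g(y)$ for all $g\geq3$. With
$y_g\ge0$ and \eqref{eq:upper}, this proves \eqref{eq:relu}.

\emph{The inputs are a fixed point.} Let $i\in\{1,2\}$, and note that
$0.32<\lambda_3s_i<0.34$. If $F_i>y_i$, then $y_{o(i)}>\theta_i$, and agent $i$ holds less
than one unit of $o(i)$. So $\lambda_i=p_{o(i)}/4<0.26<p_i$, and she holds none of item $i$.
Thus $y_i=1\ge F_i$, a contradiction. If $F_i<y_i$, then she holds more than one unit of
$o(i)$. So $p_i\ge\lambda_i=p_{o(i)}/2>0.49$, and agent $3$ holds none of item $i$. Thus
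$y_i=0\le F_i$, again a contradiction.
\end{proof}

\subsection{Two Agents}

\begin{lemma}\label{lem:two}
With two agents, a rational equilibrium can be found in polynomial time.
\end{lemma}
\begin{proof}
For $\lambda\in[0,1]$, let $(\lambda_1,\lambda_2)=(\lambda,1-\lambda)$ and consider the
linear program
\[
\max\ \lambda_1U_1+\lambda_2U_2\quad\text{subject to}\quad
U_i\le a_{il}\cdot x_i+b_{il},\quad x_1+x_2\le C,\quad x_1,x_2\ge0 .
\]
Take an optimal primal-dual pair, and let $p$ be the multipliers of the supply constraints.
Items of positive price are sold out, and $x_i$ maximizes $\lambda_iu_i(x_i)-p\cdot x_i$
over all $x_i\ge0$. The utilities are unbounded, so $p\ne0$ and the total spending is
positive. An agent of weight zero spends nothing. Hence
$\Delta=B_2\,p\cdot x_1-B_1\,p\cdot x_2$ is negative at $\lambda=0$ and positive at
$\lambda=1$. If $\Delta=0$, then both weights are positive, and scaling $p$ so that agent
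$i$ spends $B_i$ gives an equilibrium.

Run a binary search, stopping if $\Delta=0$. Maintain $\lambda^-<\lambda^+$, and optimal
primal-dual pairs $(X^-,Y^-)$ and $(X^+,Y^+)$ for them, with $\Delta<0$ and $\Delta>0$
respectively. The optimal value is a piecewise linear function of $\lambda$. At a breakpoint
two vertices are tied, so the breakpoints have denominators at most $2^{\poly(L)}$. After
polynomially many steps the interval contains at most one rational with such a denominator.
Find it by continued fractions, and use it for one more step.

The optimal value is now affine on $[\lambda^-,\lambda^+]$. So a primal solution $X$ that is
optimal at the midpoint is optimal on the whole interval. Consider the polygonal path
\[
(X^-,Y^-)\to(X,Y^-)\to(X,Y^+)\to(X^+,Y^+).
\]
Each of its points is an optimal pair for some $\lambda$. On the middle segment this holds
because dual feasibility is linear in $(\lambda,Y)$, and both ends are complementary to $X$.
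On each segment either the allocation or the prices are fixed, so $\Delta$ is affine there.
We find a rational zero of $\Delta$ by solving one linear equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plc}]
The market of Lemma~\ref{lem:three} is built in polynomial time, and any equilibrium gives a
fixed point of $F$. If this point is irrational, fix the branch that it takes in each
equation \eqref{eq:relu}, and find a rational fixed point by linear programming. The second
statement is Lemma~\ref{lem:two}.
\end{proof}

\end{document}
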